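# A short proof of the closed-form inverses of the weakly singular and hypersingular operators on a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiptmair, Jerez-Hanckes and Urzúa-Torres gave closed forms for the inverses of the weakly singular and hypersingular Laplace boundary integral operators on a flat disk. We give a short proof of their theorem in the natural Sobolev spaces. Both kernels come from two radial potentials by a single Möbius substitution. The first potential is computed by integrating along chords, and the second follows from it by one differentiation.

## 1. The theorem

Let $D_a=\{|x|<a\}\subset\mathbb R^2=\mathbb C$. The space $\widetilde H^s(D_a)$ consists of the elements of $H^s(\mathbb R^2)$ supported in $\overline{D_a}$. Its dual is $H^{-s}(D_a)$, the space of restrictions to $D_a$ of elements of $H^{-s}(\mathbb R^2)$.

The weakly singular and hypersingular operators are

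$$
V\sigma(x)=\frac1{4\pi}\int_{D_a}\frac{\sigma(y)}{|x-y|}\,dy,
\qquad
Wu(x)=\frac1{4\pi}\,\mathrm{f.p.}\!\int_{D_a}\frac{u(y)}{|x-y|^3}\,dy .
$$

They are extended by continuity to maps $V:\widetilde H^{-1/2}(D_a)\to H^{1/2}(D_a)$ and $W:\widetilde H^{1/2}(D_a)\to H^{-1/2}(D_a)$.

For distinct $x,y\in D_a$ put

$$
t=t(x,y)=\frac{\sqrt{a^2-|x|^2}\,\sqrt{a^2-|y|^2}}{a\,|x-y|},
$$

$$
G(x,y)=\frac{\arctan t}{|x-y|},
\qquad
K(x,y)=\frac{\arctan t+1/t}{|x-y|^3},
$$

and set $G=K=0$ for $x\notin D_a$. The modified operators of [HJU] are

$$
\overline Vf(x)=-\frac2{\pi^2}\int_{D_a}G(x,y)f(y)\,dy,
\qquad
\overline Wf(x)=-\frac2{\pi^2}\,\mathrm{f.p.}\!\int_{D_a}K(x,y)f(y)\,dy .
\tag{1}
$$

Here f.p. is Hadamard's finite part. If a kernel equals $\kappa|x-y|^{-3}$ plus a bounded function near $y=x$, one integrates over $|y-x|>\varepsilon$, subtracts $2\pi\kappa f(x)/\varepsilon$, and lets $\varepsilon\to0$. This applies to $K$ with $\kappa=\pi/2$: the inequality $0\le s-\arctan s\le s^3/3$ at $s=1/t$ gives

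$$
0\le K(x,y)-\frac{\pi}{2|x-y|^3}\le\frac{a^3}{3(a^2-|x|^2)^{3/2}(a^2-|y|^2)^{3/2}}
\qquad(x,y\in D_a).
\tag{2}
$$

**Theorem** ([HJU, Theorem 3.1]). *The operators (1), defined on $C_c^\infty(D_a)$, extend uniquely to bounded operators*

$$
\overline V:H^{-1/2}(D_a)\to\widetilde H^{1/2}(D_a),
\qquad
\overline W:H^{1/2}(D_a)\to\widetilde H^{-1/2}(D_a),
$$

*and*

$$
\overline WV=\mathrm{Id}_{\widetilde H^{-1/2}(D_a)},\qquad
V\overline W=\mathrm{Id}_{H^{1/2}(D_a)},
$$

$$
\overline VW=\mathrm{Id}_{\widetilde H^{1/2}(D_a)},\qquad
W\overline V=\mathrm{Id}_{H^{-1/2}(D_a)}.
$$

*The extensions are still given by (1). For $\overline V$ this holds on $L^2(D_a)$. For $\overline W$ it holds on all of $H^{1/2}(D_a)$, with the limit $\varepsilon\to0$ taken in $\mathcal D'(D_a)$.*

The signs are those of the integral formulas in [HJU], so $W$ and $\overline V$ are negative operators. Reversing both signs gives the other usual convention and does not affect the theorem.

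## 2. Earlier proofs and what is new

**The original proof.** Hiptmair, Jerez-Hanckes and Urzúa-Torres [HJU] quote inversion theorems of Li and Rong [LR]. Those theorems use the method of Copson [C] and Fabrikant [F], which factors the operators into Poisson integrals and Abel transforms. The kernels $G$ and $K$ are then found by evaluating the resulting integrals, one of them as a finite part. Rubin [Ru] gives related factorizations for balls in all dimensions. Ramaciotti and Nédélec [RN] study the inverses through series of projected spherical harmonics.

**The shortest earlier derivation known to me.** Gimperlein, Stocek and Urzúa-Torres [GSU, §3.2] quote the Riesz–Boggio formula for the Green function of $(-\Delta)^s$ in a ball. At $s=1/2$ it gives $\overline V$. To obtain $\overline W$, they continue the formula analytically to $s=-1/2$ as a family of distributions. This route needs the Riesz–Boggio formula for an interval of orders $s$. That formula is itself a substantial result [R, BGR]; the modern proofs in [B] and [DG] use beta integrals or hypergeometric series.

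**What is new.** The contribution is the proof. Its main point is the identity

$$
\frac{\pi}{2|x-y|^3}-K(x,y)
=\frac1{|x-y|^3}\Big[(-\Delta)^{1/2}\sqrt{(1-|\cdot|^2)_+}\,\Big]\Big(\frac{1-\bar yx}{x-y}\Big),
$$

valid for $a=1$, $|y|<1$, and $x$ both inside and outside the disk. I have not found this use of the Kelvin transform in the literature. It simplifies the proof in three ways.

1. The hypersingular kernel $K$ is handled by the same absolutely convergent substitution as $G$. No divergent integral is transformed, and no analytic continuation is needed.
2. The substitution preserves $L^{4/3}(\mathbb R^2)$, which embeds in $H^{-1/2}(\mathbb R^2)$. Membership in the trace spaces therefore needs no boundary regularity theory.
3. The only definite integral needed for the disk is $\int_{s_1}^{s_2}\big((s-s_1)(s_2-s)\big)^{-1/2}ds=\pi$. There are no Abel equations, series or special functions, and no solution formula for a disk or ball is quoted.

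**Borrowed ideas.** Obtaining the Green function $G$ by inverting an equilibrium density is the method of Kelvin and M. Riesz [R]. Integration along chords is classical in contact mechanics [J, §3.4]. The two functions in Lemma 1 are also classical. Up to constants, they are the charge density of a conducting disk and the normal stress in the plane of a pressurized penny-shaped crack. Everything we need about them is proved below.

## 3. Standard facts

Dilation by $a$ leaves $t$ unchanged, multiplies $V,\overline V$ by $a$, and multiplies $W,\overline W$ by $1/a$. So we take $a=1$ and write $D=D_1$ and $E=\{|x|>1\}$. Identities between functions are meant almost everywhere.

We use three textbook facts. They hold with any smooth bounded domain in place of $D$.

**(A)** Let $\dot H^{\pm1/2}$ be the homogeneous Sobolev spaces on $\mathbb R^2$, with norms $\||\xi|^{\pm1/2}\hat u\|_2$. The Fourier multiplier $\Lambda=|\xi|$ is an isometry of $\dot H^{1/2}$ onto $\dot H^{-1/2}$. Denote its inverse by $I$. Sobolev's inequality gives continuous inclusions

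$$
\dot H^{1/2}\subset L^4,\qquad L^{4/3}\subset\dot H^{-1/2}.
$$

For $F\in L^{4/3}$ and $f\in C_c^\infty$,

$$
IF=k*F\quad\text{with}\quad k(x)=\frac1{2\pi|x|},
\qquad
\Lambda f(x)=-\frac1{2\pi}\,\mathrm{f.p.}\!\int_{\mathbb R^2}\frac{f(y)}{|x-y|^3}\,dy ,
$$

and the finite part converges uniformly in $x$. See [S, Ch. V, §1], [BCD, §1.3] and [Kw]. In particular,

$$
V\sigma=\tfrac12(I\sigma)|_D,\qquad Wu=-\tfrac12(\Lambda u)|_D .
$$

**(B)** The elements of $\dot H^{\pm1/2}$ supported in $\overline D$ form the space $\widetilde H^{\pm1/2}(D)$, with an equivalent norm. Indeed, only the frequencies $|\xi|\le1$ matter, and bounded support gives $\|u\|_2\le C\|u\|_4$ and $\sup_{|\xi|\le1}|\hat\sigma(\xi)|\le C\|\sigma\|_{H^{-1/2}}$.

The bilinear forms of $2V$ and $-2W$ are the inner products of these equivalent norms. By the Riesz representation theorem, $V$ and $W$ are symmetric isomorphisms (see also [St, Theorem 2.7]).

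**(C)** $C_c^\infty(D)$ is dense in $H^{1/2}(D)$ [LM, Ch. 1, Theorem 11.1], and hence also in $H^{-1/2}(D)$.

## 4. The proof

### Two radial potentials

Put $\omega(x)=\sqrt{(1-|x|^2)_+}$, and put $\tau(x)=\sqrt{|x|^2-1}$ for $x\in E$. Define

$$
\mu=\frac{\mathbf 1_D}{\omega},
\qquad
U=\frac\pi2-\mathbf 1_E\arctan\tau,
\qquad
\nu=\frac\pi2-\mathbf 1_E\Big(\arctan\tau+\frac1\tau\Big).
$$

**Lemma 1.** *The functions $\mu$ and $\nu$ belong to $L^{4/3}(\mathbb R^2)$, and*

$$
I\mu=U,\qquad I\nu=\omega .
$$

*Proof.* Both $\mu$ and $\nu$ are $O\big(\big||x|-1\big|^{-1/2}\big)$ near the unit circle. At infinity, $\nu=\arctan(1/\tau)-1/\tau=O(|x|^{-3})$. So both are in $L^{4/3}$.

In polar coordinates centred at $x$, the Jacobian cancels the singularity of $k$:

$$
I\mu(x)=\frac1{2\pi}\int_0^\pi\!\int_{-\infty}^{\infty}\mu(x+se^{i\theta})\,ds\,d\theta .
$$

If the line $x+\mathbb Re^{i\theta}$ meets $D$ in the chord $s_1<s<s_2$, then $1-|x+se^{i\theta}|^2=(s-s_1)(s_2-s)$, and the inner integral is $\pi$. Otherwise the inner integral is $0$.

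Thus $I\mu(x)$ is half the measure of the set of $\theta\in(0,\pi)$ whose line meets $D$. This equals $\pi/2$ for $x\in D$, and $\arcsin(1/|x|)=\pi/2-\arctan\tau$ for $x\in E$. Hence $I\mu=U$.

Next, $\nabla\omega=-x\mu\in L^{4/3}\subset\dot H^{-1/2}$. Therefore $\omega\in\dot H^{1/2}$, and

$$
\Lambda\omega=-\operatorname{div}I\nabla\omega=\operatorname{div}\big(k*(x\mu)\big).
$$

Writing the integration variable as $z=x-(x-z)$ gives $k*(x\mu)=xU-(xk)*\mu$. Also $\operatorname{div}(xk)=k$. So, with $r=|x|$,

$$
\Lambda\omega=\operatorname{div}(xU)-U=U+r\,\partial_rU=U-\frac{\mathbf 1_E}{\tau}=\nu .
$$

These are distributional derivatives. No term appears on the unit circle, because $U$ is an absolutely continuous function of $r$. Applying $I$ gives $I\nu=\omega$. ∎

### One substitution

**Lemma 2.** *For $y\in D$ there are functions $b_y,c_y\in L^{4/3}(\mathbb R^2)$ such that, for $x\in\mathbb R^2$,*

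$$
G(x,y)=\frac{\pi}{2|x-y|}-Ib_y(x),\qquad\text{with } b_y=0\text{ in }D,
\tag{3}
$$

$$
K(x,y)=\frac{\pi}{2|x-y|^3}-c_y(x),\qquad\text{with } Ic_y=0\text{ in }D.
\tag{4}
$$

*They are jointly measurable in $(x,y)$, and their $L^{4/3}$ norms are bounded for $y$ in compact subsets of $D$.*

*Proof.* Let $q=1-|y|^2$ and

$$
\phi(x)=\frac{1-\bar yx}{x-y}=\frac q{x-y}-\bar y .
$$

The first expression for $\phi$ gives

$$
|\phi(x)|^2-1=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}.
$$

So $\phi$ interchanges $D$ and $E\cup\{\infty\}$, and $\tau(\phi(x))=t(x,y)$ for $x\in D$. Comparing the definitions of $U,\nu$ with those of $G,K$, we get, on the whole plane,

$$
\frac{U(\phi(x))}{|x-y|}=\frac{\pi}{2|x-y|}-G(x,y),
\qquad
\frac{\nu(\phi(x))}{|x-y|^3}=\frac{\pi}{2|x-y|^3}-K(x,y).
\tag{5}
$$

The second expression for $\phi$ gives

$$
|\phi(x)-\phi(z)|=\frac{q\,|x-z|}{|x-y|\,|z-y|},
\qquad
|\phi'(z)|^2=\frac{q^2}{|z-y|^4}.
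$$

For $F\in L^{4/3}$, define its Kelvin transform by $F^y(z)=|z-y|^{-3}F(\phi(z))$. The substitution $w=\phi(z)$ shows that $\|F^y\|_{4/3}=q^{-3/2}\|F\|_{4/3}$, and that

$$
(IF)(\phi(x))
=\frac1{2\pi}\int F(\phi(z))\,\frac{|x-y|\,|z-y|}{q\,|x-z|}\,\frac{q^2\,dz}{|z-y|^4}
=q\,|x-y|\;I(F^y)(x).
\tag{6}
$$

Take $b_y=q\mu^y$ and $c_y=\nu^y$. By (6) and Lemma 1,

$$
Ib_y(x)=\frac{U(\phi(x))}{|x-y|},
\qquad
Ic_y(x)=\frac{\omega(\phi(x))}{q\,|x-y|}.
$$

The two decompositions now follow from (5). Since $\mu$ and $\omega$ vanish on $E$, both $b_y$ and $Ic_y$ vanish on $D$. ∎

### The four identities

Let $f\in C_c^\infty(D)$, and put

$$
b=\frac1{\pi^2}\int_D f(y)\,b_y\,dy,
\qquad
c=\frac1{\pi^2}\int_D f(y)\,c_y\,dy .
$$

By Minkowski's inequality, $b,c\in L^{4/3}$. The bounded operator $I:L^{4/3}\to L^4$ passes under these integrals. Hence $b=0$ and $Ic=0$ in $D$.

Integrate (3) and (4) against $-2f(y)/\pi^2$, taking the finite part in (4). By (A) we obtain, on the whole plane,

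$$
\overline Vf=-2I(f-b),
\qquad
\overline Wf=2(\Lambda f+c).
\tag{7}
$$

The left sides vanish outside $D$. The right sides lie in $\dot H^{1/2}$ and $\dot H^{-1/2}$ respectively. By (B), $\overline Vf\in\widetilde H^{1/2}(D)$ and $\overline Wf\in\widetilde H^{-1/2}(D)$.

Now apply $-\frac12\Lambda$ to the first identity and $\frac12I$ to the second, and restrict to $D$:

$$
W\overline Vf=(f-b)|_D=f,
\qquad
V\overline Wf=(f+Ic)|_D=f .
$$

Thus $\overline V$ and $\overline W$ agree on $C_c^\infty(D)$ with the bounded operators $W^{-1}$ and $V^{-1}$. By (C), these are their unique bounded extensions. This proves all four identities.

### The formulas for data without compact support

It remains to prove the last assertion of the theorem.

Since $0\le G\le\pi/(2|x-y|)$, the first integral in (1) defines a bounded operator on $L^2(D)$. By density it agrees there with $W^{-1}$.

For $g\in H^{1/2}(D)\subset L^4(D)$ and $x\in D$, the truncation of the second integral in (1) is

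$$
\overline W_\varepsilon g(x)=\frac2\varepsilon\,g(x)-\frac2{\pi^2}\int_{y\in D,\ |y-x|>\varepsilon}K(x,y)g(y)\,dy .
$$

The truncated kernel is symmetric and at most $C_\varepsilon\mu(x)\mu(y)$. Since $\mu\in L^{4/3}$, the integral converges and Fubini's theorem applies.

Let $f\in C_c^\infty(D)$. By (2) and (A), $\overline W_\varepsilon f-\overline Wf\to0$ uniformly on $D$. By (7), $\overline Wf\in L^{4/3}(D)$. Therefore

$$
\int_D f\,\overline W_\varepsilon g=\int_D g\,\overline W_\varepsilon f
\;\longrightarrow\;
\int_D g\,\overline Wf=\langle V^{-1}f,g\rangle=\langle V^{-1}g,f\rangle .
$$

So $\overline W_\varepsilon g\to V^{-1}g$ in $\mathcal D'(D)$. By (C), this limit determines $V^{-1}g$ as an element of $\widetilde H^{-1/2}(D)$. The theorem is proved. ∎

## 5. Remarks

**Smooth data.** If $g\in C^2(\overline D)$, then (2) and Taylor's formula show that $\overline W_\varepsilon g$ converges locally uniformly in $D$. The distributional limit is then the classical finite part. So our operators coincide with those that [HJU] obtain by extension from $C^\infty(\overline D)$.

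**Ellipticity.** The operators $\overline W$ and $-\overline V$ are the inverses of the symmetric elliptic isomorphisms $V$ and $-W$. Their bilinear forms are therefore continuous and elliptic on $H^{1/2}(D)$ and $H^{-1/2}(D)$ respectively.

**A separate formula in [HJU].** Section 4 of the arXiv version of [HJU] also states that

$$
\langle\overline Wu,v\rangle
=\frac2{\pi^2}\iint_{D\times D}G(x,y)\,\operatorname{curl}u(x)\cdot\operatorname{curl}v(y)\,dx\,dy
+\frac2{\pi^2}\int_D\frac u\omega\int_D\frac v\omega .
$$

This formula is not part of the theorem above, and it fails for $u=v=x_1$.

For the right side, Lemma 1 gives $W\omega=-\pi/4$, so $\overline V1=-4\omega/\pi$. Since $\int_D x_1/\omega=0$, the right side equals $\frac4\pi\int_D\omega=\frac83$.

For the left side, the integral of $z\mu(z)$ along a chord is $\pi$ times the midpoint of the chord. The chord through $x\in D$ with unit direction $e$ has midpoint $x-(x\cdot e)e$, whose average over $e$ is $x/2$. Hence $V(x_1\mu)=\pi x_1/8$ in $D$, and the left side equals $\frac8\pi\int_D x_1^2/\omega=\frac{16}3$.
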